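\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Area}{Area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}

\title[Removable sets for the minimal surface system]{Removable sets for continuous solutions to the minimal surface system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the removable sets for continuous two-dimensional minimal graphs of codimension at least two: a compact subset of the plane is removable if and only if it is countable. Hence Osserman's theorem on isolated singularities is optimal, and Nitsche's theorem on sets of zero length has no counterpart in higher codimension, even for subsets of a line with zero capacity.

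Given any uncountable compact set, we construct a continuous graph in $\R^4$ which is minimal, with finite area, away from that set and which violates the convex hull property. The main step is a Splitting Lemma, which replaces an isolated discontinuity of a minimal graph by finitely many arbitrarily small ones located in a prescribed perfect set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain. The graph of a map $u=(u^1,\dots,u^m)\in C^2(\Omega;\R^m)$ has zero mean curvature in $\R^{n+m}$ exactly when $u$ solves the \emph{minimal surface system} (MSS)
\begin{equation}\label{MSS}
g^{ij}u^\beta_{x_ix_j}=0,\qquad \beta=1,\dots,m,
\end{equation}
where $(g^{ij})$ is the inverse of $I+Du^TDu$. Such solutions are analytic. Except in Corollary \ref{cor:barrier}, our results concern $n=2$.

When $m=1$, singularities of solutions are very easily removed. Bers \cite{Be51} showed that isolated singularities are removable with no growth assumption (see also Finn \cite{Fi53}). Nitsche \cite{Ni65} extended this to compact sets of zero length. De Giorgi and Stampacchia \cite{DS65} and Simon \cite{Si77} treated $\mathcal H^{n-1}$-null sets in all dimensions.

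When $m\ge2$, some assumption on $u$ is needed, since meromorphic functions solve \eqref{MSS} away from their poles. Boundedness is not enough, because of the well-known solution
\begin{equation}\label{eq:catenoid}
u_0(x)=\sqrt{1+|x|^2}\,\frac{x}{|x|},\qquad x\in\R^2\setminus\{0\},
\end{equation}
whose graph is half of a Lagrangian catenoid. On the other hand, Osserman \cite{Os73} proved that isolated singularities of \emph{continuous} solutions are removable. This suggests the following definition.

\begin{definition}
Let $\Omega\subset\R^2$ be a bounded domain. A compact set $E\subset\Omega$ is \emph{removable in codimension $m$} if every $u\in C^0(\Omega;\R^m)$ that is a $C^2$ solution of the MSS in $\Omega\setminus E$ is a $C^2$ solution in $\Omega$.
\end{definition}

Extension problems in arbitrary codimension were studied further by Harvey and Lawson \cite{HL75}. To our knowledge, it has remained open which sets are removable, and in particular whether Nitsche's theorem holds for continuous solutions of the system. The familiar special cases all suggest that it does. Sets of $\sigma$-finite length are removable for continuous holomorphic functions \cite{Bes31}. A Lipschitz solution is stationary across a set of zero length, by a cutoff argument, and is therefore smooth (see \cite{LO77}). Our main theorem shows that the general case is entirely different.

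\begin{theorem}[Removable Sets]\label{thm:main}
Let $m\geq2$ and let $\Omega\subset\R^2$ be a bounded domain. A compact set $E\subset\Omega$ is removable in codimension $m$ if and only if it is countable.
\end{theorem}

The removability of countable sets follows at once from Osserman's theorem. The converse is contained in the next result.

\begin{theorem}[Singular Solutions]\label{thm:construction}
Let $E\subset\R^2$ be an uncountable compact set. Every bounded set containing $E$ lies in an open disc $D$ for which there is a map $u\in C^0(\overline D;\R^2)$ such that:
\begin{itemize}
\item[(i)] $u$ is an analytic solution of the MSS in $D\setminus E$;
\item[(ii)] the graph of $u$ over $D\setminus E$ has finite area;
\item[(iii)] $\max_{\overline D}\,(u^1-x_1)>\max_{\partial D}\,(u^1-x_1)$.
\end{itemize}
\end{theorem}

\begin{remark}
A line contains Cantor sets of zero logarithmic capacity, and Cantor sets that are null for the Hausdorff measure of any given gauge function. So no condition of either kind implies removability.
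\end{remark}

Property (iii) says that the graph leaves the convex hull of its boundary. It therefore also rules out extensions in the standard geometric weak senses.

\begin{corollary}[Failure of the Barrier Principle]\label{cor:barrier}
Let $n,m\ge2$. There are a domain $\Omega\subset\R^n$, a closed set $F\subset\Omega$ of Hausdorff dimension $n-2$, and $U\in C^0(\Omega;\R^m)$ solving the MSS in $\Omega\setminus F$, such that $U$ is not a viscosity solution in the sense of Savin \cite{Sa18} and its graph is not the support of a stationary $n$-varifold in $\Omega\times\R^m$.
\end{corollary}

We prove Theorem \ref{thm:construction} by starting from \eqref{eq:catenoid} and repeatedly breaking each discontinuity into smaller ones (Lemma \ref{lem:splitting}). In conformal coordinates the system decouples into scalar Laplace equations, tied together only by conformality. A discontinuity then corresponds to a hole in the conformal domain, on whose boundary the two horizontal coordinates are constant. We cut the hole by thin channels and move each piece to a nearby point of $E$. The surface must remain a graph, although $E$ may offer only one direction in which to move. We verify this by applying the scalar maximum principle, Hopf's lemma and Harnack's inequality to suitable linear combinations of the coordinates. The vertical coordinates are then used to restore conformality.

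Several of our tools come from earlier work. Approximation on the union of a bordered surface and an arc, followed by a correction of periods, is the method of Alarc\'on--L\'opez \cite{AL12} and Alarc\'on--Forstneri\v c \cite{AF14}. Minimal surfaces with all but two coordinates prescribed were constructed by Alarc\'on, Fern\'andez and L\'opez \cite{AFL13}. Orevkov \cite{Or08} and Forstneri\v c \cite{Fo23} produced surfaces with Cantor ends by repeatedly cutting holes. Their surfaces are proper or complete, and the Cantor set is an outcome of the construction. Here the surface must be a graph, it must extend continuously to its ends, and the set is given in advance.

Section 2 treats isolated singularities and introduces the approximating graphs. Section 3 contains the Splitting Lemma and the proofs of the results above. Section 4 lists two open questions.

\section{Preliminaries}

We identify $\R^2$ with $\C$ and write $\langle\cdot,\cdot\rangle$ for the real inner product. The conformal parameter is $\zeta$, and $\partial=\partial/\partial\zeta$. A map $X=(z,w)$ into $\C^2=\R^4$ is conformal if and only if
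\begin{equation}\label{eq:conformal}
\partial z\,\partial\bar z+\partial w\,\partial\bar w=0.
\end{equation}
If $X$ is conformal and harmonic and $z$ is a diffeomorphism, then $w\circ z^{-1}$ solves the MSS.

We use Mergelyan's theorem in the following form \cite[Chapter II]{Ga69}. If $Y\subset\C$ is compact and $\C\setminus Y$ has finitely many components, then every function continuous on $Y$ and holomorphic in its interior is a uniform limit of rational functions with poles off $Y$. By Runge's theorem, the poles may be moved freely within the components of the complement.

\subsection{Isolated singularities}
For completeness we include a proof of the case of Osserman's theorem that we need.

\begin{theorem}[Osserman \cite{Os73}]\label{thm:osserman}
A point is removable in every codimension.
\end{theorem}

\begin{proof}
The graph over a small punctured disc has a conformal harmonic parametrization $X$ on an annulus $\{r<|\zeta|<1\}$, and $X$ tends to a constant as $|\zeta|\to r$. If $r>0$, then $X$ extends across the inner circle by reflection. Its tangential derivative vanishes there, so by conformality its full gradient does. Then $X$ is constant, which is absurd. Hence $r=0$, and $X$ extends harmonically to the disc. Its first two components form an injective harmonic map, whose Jacobian does not vanish by Lewy's theorem \cite{Le36}. Thus $u$ is analytic.
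\end{proof}

\subsection{Configurations}
Fix $R\ge4$ and set
\[
\Delta=\{|\zeta|<R\},\qquad \rho=\tfrac12(R-R^{-1}),\qquad D=\{|x|<\rho\}.
\]
Let $H_1,\dots,H_k\subset\Delta$ be disjoint closed Jordan domains with smooth boundaries, called \emph{holes}, and put $S=\Delta\setminus\bigcup H_j$. Assign to the holes distinct points $p_1,\dots,p_k\in D$, called their \emph{sites}. Let $z\in C^\infty(\overline S;\C)$ be the harmonic function with
\begin{equation}\label{eq:dirichlet}
z=\rho\zeta/R\ \text{ on }\partial\Delta,\qquad z=p_j\ \text{ on }\partial H_j.
\end{equation}
On $\partial H_j$ let $\mathbf n$ be the unit normal pointing into $S$, and set $N=\partial_{\mathbf n}z$. All Jordan curves are oriented counterclockwise. We call $z$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $|\partial\bar z|<|\partial z|$ on $\partial\Delta$;
\item[(A2)] on each $\partial H_j$, the function $N$ has no zeros and has winding number one.
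\end{itemize}

The next lemma is a variant of known univalence criteria for harmonic maps; compare Duren--Hengartner \cite{DH97} and Alessandrini--Nesi \cite{AN09}.

\begin{lemma}\label{lem:diffeo}
If $z$ is admissible, then it is a diffeomorphism from $S$ onto $D\setminus\{p_1,\dots,p_k\}$. Moreover, $N/|N|$ is a homeomorphism from each $\partial H_j$ onto the unit circle.
\end{lemma}

\begin{proof}
On $\partial\Delta$, the angular derivative $i\zeta\,\partial z-i\bar\zeta\,\bar\partial z$ has winding number one. By (A1), $\partial z$ has winding number zero there. On $\partial H_j$ we have
\[
\partial z=\tfrac12N\bar{\mathbf n},\qquad \partial\bar z=\tfrac12\bar N\bar{\mathbf n},
\]
so $\partial z$ has winding number zero there too. By the argument principle, the holomorphic function $\partial z$ has no zeros. Thus $\mu=\partial\bar z/\partial z$ is holomorphic, with $|\mu|<1$ on $\partial\Delta$ and $\mu=\bar N/N$ on $\partial H_j$. It follows that $|\mu|<1$ in $S$, so $z$ has positive Jacobian in $S$.

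By degree theory, each point of $D$ other than a site has exactly one preimage, and points outside $\overline D$ have none. Since $z$ is open, $z(S)\subset D$. By (A2), the image of any collar of $\partial H_j$ contains a punctured neighborhood of $p_j$. If $p_j$ had a preimage in $S$, nearby points would therefore have two. This proves the first assertion.

Hopf's lemma gives $\partial_{\mathbf n}\log|\mu|<0$ on $\partial H_j$. By the Cauchy--Riemann equations, $\arg\mu=-2\arg N$ is strictly decreasing along $\partial H_j$. Together with (A2), this proves the second assertion.
\end{proof}

Write $q=\partial z\,\partial\bar z$. This function is holomorphic in $S$ and smooth on $\overline S$.

\begin{definition}[Configuration]
A \emph{configuration} $\cC$ consists of holes and sites for which $z$ is admissible, a zero-free holomorphic function $\phi$ on a neighborhood of $\overline S$, and a function $w\in C^\infty(\overline S;\C)$, such that
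\begin{equation}\label{eq:w}
dw=\phi\,d\zeta-\overline{(q/\phi)\,d\zeta}\ \text{ on }\overline S,\qquad |q|<|\phi|^2\ \text{ on }\partial\Delta.
\end{equation}
\end{definition}

By \eqref{eq:w}, $X=(z,w)$ is harmonic and satisfies \eqref{eq:conformal}. Hence $u_\cC=w\circ z^{-1}$ solves the MSS in $D$ away from the sites. Its graph has area $\Area(\cC)=\frac12\int_S|\nabla X|^2$. We define the \emph{filled graph}
\[
K(\cC)=X(\overline S)\cup\bigcup_j\big(\{p_j\}\times\conv w(\partial H_j)\big)\subset\overline D\times\C.
\]
It is compact, and its fiber over any point of $\overline D$ other than a site is a single point.

Our initial configuration $\cC_0$ has the single hole $\{|\zeta|\le1\}$ with site $0$, and
\begin{equation}\label{eq:C0}
z=\tfrac12\big(\zeta-1/\bar\zeta\,\big),\qquad w=\tfrac12\big(\zeta+1/\bar\zeta\,\big),\qquad \phi=\tfrac12.
\end{equation}
Here $N=\zeta$, $\mu=\zeta^{-2}$ and $q=1/(4\zeta^2)$, so all the requirements hold. The associated solution is \eqref{eq:catenoid}.

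\begin{definition}[Refinement]
A configuration $\cC'$ is an \emph{$\varepsilon$-refinement} of $\cC$ if $S\subset S'$, $|X'-X|<\varepsilon$ on $\overline S$, $\Area(\cC')<\Area(\cC)+\varepsilon$, and $K(\cC')$ lies in the $\varepsilon$-neighborhood of $K(\cC)$.
\end{definition}

The errors of successive refinements add. Also, by interior estimates for harmonic functions and Lemma \ref{lem:diffeo}, $u_{\cC'}\to u_\cC$ smoothly on compact subsets of $D\setminus\{p_1,\dots,p_k\}$ as $\varepsilon\to0$.

\section{The Splitting Lemma and its consequences}

Throughout this section, $P\subset D$ is a nonempty compact set without isolated points.

\begin{lemma}[Splitting Lemma]\label{lem:splitting}
Let $\cC$ be a configuration with sites in $P$, and let $\varepsilon>0$. Then $\cC$ has an $\varepsilon$-refinement $\cC'$ with sites in $P$ such that $\diam w'(\partial H')<\varepsilon$ for every hole $H'$ of $\cC'$.
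\end{lemma}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
By the Cantor--Bendixson theorem, $E$ contains a nonempty perfect set $P$. Translate so that $0\in P$, and take $R\geq4$ so large that $D$ contains the given bounded set.

For $\cC_0$ we have $w-z=1/\bar\zeta$. Hence $u_0^1-x_1$ equals $1/2$ at the point $x_*=z(2)$ and is at most $1/4$ on $\partial D$. By compactness, $K(\cC_0)$ has a compact neighborhood $\mathcal N_0$ in $\overline D\times\C$ whose fiber over each $x\in\{x_*\}\cup\partial D$ lies within $1/10$ of $u_0(x)$.

We choose inductively configurations $\cC_k$ with sites in $P$, and compact neighborhoods $\mathcal N_k\subset\mathcal N_{k-1}$ of $K(\cC_k)$ in $\overline D\times\C$. Write $u_k=u_{\cC_k}$ and
\[
D_k=\{x\in D:\dist(x,P\cup\partial D)\ge1/k\}.
\]
Applying Lemma \ref{lem:splitting} to $\cC_{k-1}$ with $\varepsilon$ sufficiently small gives $\cC_k$ such that:
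\begin{itemize}
\item $K(\cC_k)$ lies in the relative interior of $\mathcal N_{k-1}$, and its fibers have diameter less than $2^{-k}$;
\item $\|u_k-u_{k-1}\|_{C^2(D_k)}<2^{-k}$ and $\Area(\cC_k)<\Area(\cC_{k-1})+2^{-k}$.
\end{itemize}
By compactness, every sufficiently small compact neighborhood $\mathcal N_k$ of $K(\cC_k)$ lies in $\mathcal N_{k-1}$ and also has fibers of diameter less than $2^{-k}$.

The compact set $\bigcap_k\mathcal N_k$ has exactly one point over each $x\in\overline D$. It is therefore the graph of a continuous map $u$. On $D\setminus P$ we have $u_k\to u$ locally in $C^2$, which gives (i). Fatou's lemma gives (ii). Finally, the graph lies in $\mathcal N_0$, so $u^1-x_1$ is at least $2/5$ at $x_*$ and at most $7/20$ on $\partial D$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $E$ is countable. The set of points near which a given continuous solution fails to be $C^2$ is a closed subset of $E$. It has no isolated points by Theorem \ref{thm:osserman}, so it is empty.

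Suppose $E$ is uncountable. Take $u$ from Theorem \ref{thm:construction} with $D\supset\Omega$, and append $m-2$ zero components. If $u$ were a $C^2$ solution in $\Omega$, it would be one in $D$. Then $v=u^1-x_1$ would solve the scalar elliptic equation $g^{ij}v_{x_ix_j}=0$ in $D$, and (iii) would contradict the maximum principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:barrier}]
Apply Theorem \ref{thm:construction} to a Cantor set $E$ of Minkowski dimension zero. Set $\Omega=D\times\R^{n-2}$, $F=E\times\R^{n-2}$ and $U(x',x'')=(u(x'),0)$. With $y$ the coordinate on $\R^m$, consider
\[
G(x,y)=y_1-x_1+\delta\big(|x'|^2+|y|^2-\tfrac1n|x''|^2\big).
\]
The trace of $D^2G$ on any $n$-plane is at least $2\delta(2-\frac{n-2}{n})>0$. By (iii), for small $\delta>0$ the restriction of $G$ to the graph has an interior maximum, at which $\nabla G\ne0$. This is excluded for viscosity solutions by their definition \cite{Sa18}, and for supports of stationary varifolds by the maximum principle \cite{Wh10}.
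\end{proof}

The rest of the section proves the Splitting Lemma.

\subsection{Thin channels}
Fix a configuration with sites in $P$, and a hole $H$ with site $p$. Since $p$ is not isolated in $P$, there are a sequence of numbers $h\to0^+$ and unit vectors $e_h\to e$ such that
\[
p+h^2e_h\in P.
\]
From now on $h$ runs through this sequence. Put $\nu=ie$ and $\nu_h=ie_h$.

By Lemma \ref{lem:diffeo}, there are unique points $\xi^\pm\in\partial H$ at which $N/|N|=\pm e$. They divide $\partial H$ into the open \emph{upper arc}, where $\langle N,\nu\rangle>0$, and the open \emph{lower arc}, where $\langle N,\nu\rangle<0$. We consider smooth embedded arcs $\Gamma\subset H$ of two kinds.
\begin{itemize}
\item A \emph{finger} meets $\partial H$ only at one endpoint $a$, which lies on the upper or the lower arc.
\item A \emph{bridge} meets $\partial H$ only at its two endpoints, $a$ on the upper arc and $b$ on the lower arc. It divides $H$ into two closed Jordan domains $H^\pm\ni\xi^\pm$.
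\end{itemize}
In both cases we require $\Gamma$ to meet $\partial H$ orthogonally, and we write $A=\Gamma\cap\partial H$.

Remove the $2h$-neighborhood of $\Gamma$ from $H$, and smooth the boundary of what remains at scale $h$. For small $h$ this produces a domain $S_h\supset S\cup\Gamma$ whose \emph{channel} $S_h\setminus S$ lies within $3h$ of $\Gamma$. The dilated domains $h^{-1}S_h$ have uniformly smooth boundaries, with uniform interior and exterior ball conditions. Thus boundary gradient estimates, Harnack's inequality and Hopf's lemma hold at scale $h$ with uniform constants.

A finger replaces $H$ by one hole $H_h$, to which we give the site $p$. A bridge replaces $H$ by two holes $H_h^\pm\subset H^\pm$. We give $H_h^-$ the site $p$ and $H_h^+$ the site $p+h^2e_h$. Let $z_h$ be the corresponding solution of \eqref{eq:dirichlet}, and let $N_h=\partial_{\mathbf n}z_h$. The constants $c,C>0$ below are independent of $h$.

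We will use the standard decay estimate in a channel. Suppose a harmonic function is bounded by $1$ and vanishes on the walls of a portion of the channel. At distance $s$ from the open ends of that portion,
\begin{equation}\label{eq:decay}
\text{the function is }O(e^{-cs/h})\text{ and its gradient is }O(h^{-1}e^{-cs/h}),\qquad s\geq h.
\end{equation}
Indeed, its supremum drops by a fixed factor over each stretch of length $Ch$.

\begin{lemma}\label{lem:estimates}
We have $|\nabla z_h|\le C$ in $S_h$, $|z_h-z|\le Ch$ in $S$, and $|z_h-p|\le Ch$ in $S_h\setminus S$. As $h\to0$, $z_h\to z$ in $C^1$ on compact subsets of $\overline S\setminus A$, and $\nabla z_h\to0$ uniformly on compact subsets of $\Gamma\setminus A$.
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{eq:decomp}
z_h=z_h^0+h^2e_h\,\omega_h,
\end{equation}
where $\omega_h$ is the harmonic measure of $\partial H_h^+$ in $S_h$ for a bridge, and $\omega_h=0$ for a finger. Then $z_h^0=p$ on the boundaries of the new holes. Since $|\nabla\omega_h|\le C/h$, the last term in \eqref{eq:decomp} is $O(h)$ in $C^1$. So it suffices to consider $z_h^0$.

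Let $M=\sup_{S_h\setminus S}|z_h^0-p|$. On $\partial S$, the function $z_h^0-z$ is bounded by $M$ and vanishes outside the $4h$-neighborhood of $A$. The Poisson kernel of $S$ is at most $C/|\zeta-\zeta'|$. Hence, for fixed $L\ge8$,
\[
|z_h^0-p|\le|z-p|+|z_h^0-z|\le CLh+CM/L\qquad\text{on }S\cap\{\dist(\cdot,A)=Lh\},
\]
with $C$ independent of $L$. Apply the maximum principle in the union of the channel and $S\cap\{\dist(\cdot,A)<Lh\}$. It gives $M\le CLh+CM/L$, and a large fixed $L$ yields $M\le Ch$. Consequently $|z_h^0-z|\le Ch$ in $S$.

The gradient bound follows from estimates at scale $h$, applied to $z_h^0-p$ within distance $10h$ of $\Gamma$ and to $z_h^0-z$ elsewhere. The $C^1$ convergence follows from boundary estimates for $z_h^0-z$ in $S$. The last assertion follows from \eqref{eq:decay}.
\end{proof}

The next lemma is what keeps the surface graphical.

\begin{lemma}\label{lem:admissible}
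For small $h$, $z_h$ is admissible. For a finger, $\langle N_h,\nu\rangle$ has the sign of $\langle N(a),\nu\rangle$ on the part of $\partial H_h$ that lies along the channel or in a fixed neighborhood of $a$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:estimates} gives (A1), and (A2) for the unchanged holes. Let $d=\dist(\cdot,\partial H)$. Fix $r>0$ so small that, for each $a'\in A$, the set $S\cap B_r(a')$ is a curvilinear half-disc on which $\langle z-p,\nu\rangle$ has the sign of $\langle N(a'),\nu\rangle$ and modulus at least $cd$. Put
\[
I_{a'}=S\cap\partial B_r(a'),\qquad W_h=(S_h\setminus S)\cup\bigcup_{a'\in A}\big(S\cap B_r(a')\big).
\]
Let $\Sigma_h$ be the part of the boundary of the new holes that lies along the channel or within $r/2$ of $A$. On the remaining part, $N_h\to N$ uniformly.

\medskip
\noindent\emph{Step 1: Fingers.} Suppose $a$ is on the upper arc; the other case is symmetric. By the $C^1$ convergence, $\langle z_h-p,\nu\rangle$ is positive on $I_a$. It vanishes on the rest of $\partial W_h$, so it is positive in $W_h$. Hopf's lemma gives $\langle N_h,\nu\rangle>0$ on $\Sigma_h$. The function $N$ takes values in the same half-plane on $\partial H\cap B_{r/2}(a)$. Therefore $N_h$ and $N$ have the same winding number.

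\medskip
\noindent\emph{Step 2: Along a bridge, $N_h$ omits a ray.} We claim that
\begin{equation}\label{eq:ray}
N_h\notin\{\pm te_h:t\ge0\}\qquad\text{on }\Sigma_h\cap\partial H_h^\pm,
\end{equation}
with corresponding signs. Set $v=\langle z_h^0-p,\nu_h\rangle$ and $\tau=\langle z_h^0-p,e_h\rangle$. By \eqref{eq:decomp},
\begin{equation}\label{eq:components}
\langle N_h,\nu_h\rangle=\partial_{\mathbf n}v,\qquad \langle N_h,e_h\rangle=\partial_{\mathbf n}\tau+h^2\partial_{\mathbf n}\omega_h.
\end{equation}
Both $v$ and $\tau$ vanish on $\partial W_h\setminus(I_a\cup I_b)$. By the $C^1$ convergence, $v\ge cd$ on $I_a$, $v\le-cd$ on $I_b$, and $|\tau|\le Cd$ on both arcs. Let $v_a$ be the harmonic function in $W_h$ equal to $|v|$ on $I_a$ and to zero on the rest of the boundary, and define $v_b$ likewise. Then
\begin{equation}\label{eq:vab}
v=v_a-v_b,\qquad |\tau|\le C(v_a+v_b)\quad\text{in }W_h.
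\end{equation}

It suffices to check \eqref{eq:ray} at a point $\xi\in\Sigma_h$ where $\partial_{\mathbf n}v=0$, that is, where $\partial_{\mathbf n}v_a=\partial_{\mathbf n}v_b$. A portion of the channel of fixed length separates $\xi$ from at least one of $I_a$ and $I_b$. By \eqref{eq:decay}, the maximum principle and the gradient estimate at scale $h$,
\begin{equation}\label{eq:small}
\partial_{\mathbf n}v_a(\xi)=\partial_{\mathbf n}v_b(\xi)\le Ce^{-c/h}.
\end{equation}
Then \eqref{eq:vab} gives $|\partial_{\mathbf n}\tau(\xi)|\le Ce^{-c/h}$.

We show next that $\xi$ lies within $4h$ of $\Gamma$. Otherwise $\xi\in\partial H$, and we may assume $|\xi-a|\leq r/2$. On the fixed domain $S\cap B_r(a)$, the function $v_a$ dominates the harmonic function equal to $cd$ on $I_a$ and to zero on $\partial H$. Both vanish at $\xi$. Hopf's lemma gives $\partial_{\mathbf n}v_a(\xi)\ge c$, contrary to \eqref{eq:small}.

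So the opposite wall of the channel is at distance $O(h)$ from $\xi$ within $S_h$. Apply Harnack's inequality and Hopf's lemma at scale $h$, to $\omega_h$ if $\xi\in\partial H_h^-$ and to $1-\omega_h$ if $\xi\in\partial H_h^+$. We obtain $\mp\partial_{\mathbf n}\omega_h(\xi)\ge c/h$ for $\xi\in\partial H_h^\pm$. By \eqref{eq:components},
\[
\mp\langle N_h(\xi),e_h\rangle\ge ch-Ce^{-c/h}>0.
\]
This proves \eqref{eq:ray}.

\medskip
\noindent\emph{Step 3: Winding numbers for a bridge.} The curve $\partial H_h^+$ consists of $\Sigma_h\cap\partial H_h^+$ and a fixed arc $J\subset\partial H$ containing $\xi^+$ in its interior. On $J$ we have $N_h\to N$. On the rest of $\partial H_h^+$, $N_h$ omits the ray $\{te_h:t\geq0\}$ by \eqref{eq:ray}. On the rest of $\partial H$, $N$ omits the same ray by Lemma \ref{lem:diffeo}. The complement of a ray is simply connected, so the winding number of $N_h$ on $\partial H_h^+$ equals that of $N$ on $\partial H$, which is one. The argument for $H_h^-$ is the same, with the opposite ray.
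\end{proof}

\subsection{Restoring conformality}
We now supply the vertical coordinates. Closeness of paths is measured in the \emph{Fr\'echet distance}, the infimum of the uniform distance over increasing reparametrizations.

Let $\gamma$ be a parametrized segment in $\conv w(\partial H)$ that starts at $w(a)$. For a bridge, assume that it ends at $w(b)$. Extend $w$ continuously to $Y=\overline S\cup\Gamma$ by letting it trace $\gamma$ along $\Gamma$. The boundary of each new hole follows a circuit in $\partial H\cup\Gamma$. For a bridge the circuits are $\partial H^\pm$. For a finger the circuit is $\partial H$ with an excursion along $\Gamma$ and back.

\begin{lemma}\label{lem:attach}
Let $\varepsilon>0$. For all sufficiently small $h$, the data $S_h$, $z_h$ can be completed to an $\varepsilon$-refinement $\cC'$ of $\cC$ with the following property. Along the boundary of each new hole, $w'$ is $\varepsilon$-close to the path traced by $w$ along the corresponding circuit.
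\end{lemma}

\begin{proof}
Parametrize $\Gamma$ and $\gamma$ by $[0,1]$. Approximate $\gamma$ uniformly by a $C^1$ immersion $\tilde\gamma$ with the same endpoints, such that $\tilde\gamma'=\phi\,\Gamma'$ at the points of $A$. Define $\tilde\phi=\phi$ on $\overline S$ and $\tilde\phi=\tilde\gamma'/\Gamma'$ on $\Gamma$. Then $\tilde\phi$ is continuous and zero-free on $Y$. Extend $q$ by zero to $\Gamma\setminus A$. The form $\tilde\phi\,d\zeta-\overline{(q/\tilde\phi)\,d\zeta}$ has a single-valued primitive $\tilde w$ on $Y$, equal to $w$ on $\overline S$ and to $\tilde\gamma$ on $\Gamma$.

\medskip
\noindent\emph{Step 1: The periods can be varied freely.} Let $c_1,\dots,c_l\subset Y$ be the boundaries of the holes of $\cC$, with $\partial H$ replaced by $\partial H^+$ and $\partial H^-$ in the case of a bridge. These curves generate the first homology of $\overline{S_h}$. Define
\[
\Pi(\psi,Q)=\Big(\int_{c_i}\psi\,d\zeta-\overline{\int_{c_i}(Q/\psi)\,d\zeta}\,\Big)_{i=1}^l\in\C^l,
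\]
so that $\Pi(\tilde\phi,q)=0$. Let $\mathcal R$ be the space of rational functions with poles off $Y$. We claim that the real-linear map
\[
\mathcal R\ni f\longmapsto\frac{d}{dt}\Big|_{t=0}\Pi(\tilde\phi e^{tf},q)\in\C^l
\]
is surjective. Suppose $\lambda\in\C^l$ is orthogonal to its range. Testing with $f$ and $if$ gives
\[
\sum_i\int_{c_i}f\,\big(\bar\lambda_i\tilde\phi+\lambda_iq/\tilde\phi\big)\,d\zeta=0\qquad\text{for all }f\in\mathcal R.
\]
Every component of $\C\setminus\bigcup c_i$ contains points outside $Y$. By Mergelyan's and Runge's theorems, $\mathcal R$ is dense in $C^0(\bigcup c_i)$. Each $c_i$ contains an arc of $\partial S$ that lies on no other $c_j$, and on this arc we must have $\bar\lambda_i\phi^2+\lambda_iq=0$. This holomorphic function then vanishes on all of $\overline S$. Since $|q|<|\phi|^2$ on $\partial\Delta$, we get $\lambda_i=0$, as claimed.

Thus there are $f_1,\dots,f_{2l}\in\mathcal R$ such that, with $f_t=\sum t_jf_j$, the map $\R^{2l}\ni t\mapsto\Pi(\tilde\phi e^{f_t},q)$ is a local diffeomorphism at $0$. Fix a small $\delta>0$. By degree theory, every continuous map that is uniformly close enough to it on $\{|t|\le\delta\}$ has a zero there.

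\medskip
\noindent\emph{Step 2: Closing the periods.} By Mergelyan's theorem, choose $\hat\phi\in\mathcal R$ close to $\tilde\phi$ on $Y$. The functions $\hat\phi e^{f_t}$ are holomorphic and zero-free on a fixed neighborhood of $Y$, which contains $\overline{S_h}$ for small $h$.

Put $q_h=\partial z_h\,\partial\bar z_h$. By Lemma \ref{lem:estimates}, the $q_h$ are uniformly bounded and converge to $q$ locally uniformly on $Y\setminus A$. So if $\hat\phi$ is close enough to $\tilde\phi$, and then $h$ is small enough, there is $|t|\le\delta$ with $\Pi(\hat\phi e^{f_t},q_h)=0$. Set $\phi'=\hat\phi e^{f_t}$. The equations
\[
dw'=\phi'\,d\zeta-\overline{(q_h/\phi')\,d\zeta},\qquad w'(R)=w(R)
\]
define a single-valued function on $\overline{S_h}$. The strict inequality in \eqref{eq:w} persists. By Lemma \ref{lem:admissible}, we have obtained a configuration $\cC'$.

\medskip
\noindent\emph{Step 3: Estimates.} Each point of $Y$ can be joined to the point $R$ by a path in $Y$ of bounded length, whose length within distance $s$ of $A$ is $O(s)$. Integrating along these paths gives
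\[
\sup_Y|w'-\tilde w|\le C\big(\delta+\sup_Y|\hat\phi-\tilde\phi|\big)+o(1)\qquad\text{as }h\to0,
\]
with $C$ independent of $\delta$ and $\hat\phi$. The same bound holds for $\|\nabla X'-\nabla X\|_{L^2(S)}$.

Moreover, $|\nabla X'|$ is bounded on $S_h$ independently of $h$. The channel has area $O(h)$, and each of its points is joined to $\Gamma$ by a path in $\overline{S_h}$ of length $O(h)$. Finally, $z_h=p+O(h)$ in the channel, and $\{p\}\times\gamma\subset K(\cC)$. All the assertions now follow on choosing $\tilde\gamma$, $\delta$, $\hat\phi$ and $h$, in this order.
\end{proof}

\subsection{Proof of Lemma \ref{lem:splitting}}
We may treat the holes one at a time, since a sufficiently fine refinement changes $w$ arbitrarily little on the boundaries of the other holes. So fix $H$, $p$ and $e$ as above, and let $\eta>0$.

A bridge must join the upper arc to the lower arc, and the images of these arcs under $w$ may be far apart. We first use fingers to bring the two images close together. We will apply Lemma \ref{lem:attach} finitely many times, with errors whose sum is as small as we please compared with $\eta$.

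\medskip
\noindent\emph{Step 1: Matching the two arcs.} Parametrize both arcs by $[0,1]$, from $\xi^+$ to $\xi^-$. Let $\alpha$ and $\beta$ be the paths traced by $w$ on the upper and lower arc. Choose $k\geq2$ so that both oscillate by less than $\eta$ on intervals of length $1/k$. Put $\alpha_i=\alpha(i/k)$ and $\beta_i=\beta(i/k)$, and note that $\alpha_0=\beta_0$ and $\alpha_k=\beta_k$.

For $1\le i\le k-1$, attach a finger to the upper arc at parameter $i/k$, with $\gamma$ running from $\alpha_i$ to $\beta_i$. Also attach a finger to the lower arc at parameter $i/k$, with $\gamma$ running from $\beta_i$ to $\alpha_i$. We attach the fingers one after another, adjusting the endpoints of the segments by the errors already made. By Lemmas \ref{lem:estimates} and \ref{lem:admissible}, the walls of each finger become part of the arc to which it is attached, and the points $\xi^\pm$ move arbitrarily little.

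Up to an error $O(\eta)$, the images of the new upper and lower arcs are the polygonal paths with vertices
\begin{gather*}
\alpha_0,\ \alpha_1,\beta_1,\alpha_1,\ \alpha_2,\beta_2,\alpha_2,\ \dots,\ \alpha_{k-1},\beta_{k-1},\alpha_{k-1},\ \alpha_k,\\
\beta_0,\ \beta_1,\alpha_1,\beta_1,\ \beta_2,\alpha_2,\beta_2,\ \dots,\ \beta_{k-1},\alpha_{k-1},\beta_{k-1},\ \beta_k.
\end{gather*}
Each of these lists is obtained from
\[
\beta_1,\alpha_1,\beta_2,\alpha_2,\dots,\beta_{k-1},\alpha_{k-1}
\]
by repeating some vertices and moving each vertex by at most $2\eta$. Hence the two images are at Fr\'echet distance $O(\eta)$. Here and below the implied constants are absolute.

\medskip
\noindent\emph{Step 2: Cutting.} Keep the notation $H$, $w$ for the result of Step 1. We can now choose distinct points $a_1,\dots,a_L$ on the upper arc and $b_1,\dots,b_L$ on the lower arc, both ordered from $\xi^+$ to $\xi^-$, such that
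\[
|w(a_j)-w(b_j)|=O(\eta)\qquad\text{for all }j,
\]
and such that $w$ oscillates by $O(\eta)$ on each of the $2L$ arcs into which these points divide $\partial H$.

Attach a bridge from $a_1$ to $b_1$, with $\gamma$ the segment from $w(a_1)$ to $w(b_1)$. The hole $H_h^+$ receives a new site in $P$. The hole $H_h^-$ keeps the site $p$, so we may use the same direction $e$ for it. Its boundary contains the arc from $a_2$ through $\xi^-$ to $b_2$, on which $N_h\to N$ uniformly. Thus, for small $h$, the points $a_2,\dots,a_L$ and $b_2,\dots,b_L$ lie on the upper and lower arcs of $H_h^-$, in the same order. We attach a bridge from $a_2$ to $b_2$ in this hole, and continue.

After $L$ steps, $H$ has been replaced by $L+1$ holes with sites in $P$. Up to the errors from Lemma \ref{lem:attach}, the image of the boundary of each is a closed curve made of at most two of the $2L$ image arcs and at most two segments $[w(a_j),w(b_j)]$. Its diameter is therefore $O(\eta)$. Taking $\eta$ small compared with $\varepsilon$ completes the proof. \hfill$\square$

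\section{Discussion}

The construction gives no control on the modulus of continuity of $u$, because each new site is chosen extremely close to an old one. It is natural to ask what happens when a modulus is prescribed.

\begin{question}
For $0<\alpha<1$, which compact subsets of the plane are removable for $C^{0,\alpha}$ solutions of the MSS?
\end{question}

When $n\ge3$, even an isolated singularity of a continuous solution need not be removable in the classical sense \cite{NV10,WY13}. In those examples, however, the graph is a smooth minimal submanifold. The appropriate problem is then whether the graph is stationary, and Corollary \ref{cor:barrier} shows that this can fail across a set of dimension $n-2$.

\begin{question}
For $n\ge3$, which compact sets $E\subset\R^n$ have the property that every continuous map solving the MSS off $E$ has a stationary graph?
\end{question}

\end{document}
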